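\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfl}{\mathfrak{l}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rH}{\mathrm{H}}

\begin{document}
\title[Short proofs of degree bounds for Hopf actions]
{Short proofs of the degree bounds for Hopf actions\\
on Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kirkman, Won and Zhang that bound
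the degrees of generators and syzygies of the invariant subring of a
semisimple Hopf action. The proofs need no local cohomology, dualizing
complexes or Hopf--Galois theory. They also remove a primeness hypothesis
from one theorem and a commutativity hypothesis from another.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

All algebras in this note are over a fixed field $\Bbbk$. Suppose a finite
group $G$, of order invertible in $\Bbbk$, acts linearly on a commutative
polynomial ring. Then the invariants are generated in degrees at most
$|G|$, by work of Noether \cite{Noe}, Fleischmann \cite{Fl} and Fogarty
\cite{Fo}. Bounds for the relations and the higher syzygies were found by
Derksen \cite{De}, Symonds \cite{Sy}, and Chardin and Symonds \cite{CS}.
Kirkman, Won and Zhang \cite{KWZ} carried this theory over to Hopf actions
on noncommutative algebras. Their main results are the six bounds
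\cite[Theorems 0.5--0.10]{KWZ}. Our purpose is to give simpler proofs of
all six.

We need some notation. The top degree of a graded vector space $M$ is
written $\deg M$, with $\deg 0=-\infty$. For a connected graded algebra
$A$ and a graded left $A$-module $M$, put
$$t_i^A(M)=\deg\Tor^A_i(\Bbbk,M),\qquad \beta_i(A)=t_i^A(\Bbbk),\qquad
\beta(A)=\beta_1(A),$$
and use the same notation for right modules. Thus $\beta(A)$ and
$\beta_2(A)$ are the top degrees of the minimal generators and the minimal
relations of $A$.

\begin{definition}
A connected graded algebra $T$ is \emph{AS Gorenstein of type} $(d,\bfl)$
if, on each side, it has injective dimension $d$ and
$\Ext^i_T(\Bbbk,T)$ is $\Bbbk(\bfl)$ for $i=d$ and zero otherwise. Here
$\Bbbk(\bfl)$ lies in degree $-\bfl$. It is \emph{AS regular} if its
global and Gelfand--Kirillov dimensions are also finite. We put
$$\CMreg(T)=d-\bfl,\qquad \delta(T/S)=\CMreg(T)-\CMreg(S).$$
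\end{definition}

The number $d-\bfl$ is the Castelnuovo--Mumford regularity of $T$
\cite[Lemma 4.8]{DW}, but for us $\CMreg(T)$ is only a name for it.

Let a semisimple Hopf algebra $H$ act homogeneously on $A$, and write
$R=A^H$ and $\fm=R_{\geq1}$. The left and right \emph{$\tau$-saturation
degrees} are
$$\tau=1+\deg(A/A\fm),\qquad \tau^{\op}=1+\deg(A/\fm A).$$

\begin{theorem}[{cf.\ \cite[Theorem 0.5]{KWZ}}]
\label{thmA}
For every connected graded algebra $A$,
$$\beta(A^H)\leq\min\{\tau,\tau^{\op}\}+\beta(A)-1.$$
In particular, $\beta(A^H)\leq\min\{\tau,\tau^{\op}\}$ if $A$ is generated
in degree $1$.
\end{theorem}

Generation in degree $1$ is not mentioned in \cite[Theorem 0.5]{KWZ}, but
it is assumed in the lemma from which that theorem is deduced. It is
needed for $\beta(A^H)\leq\tau$, as is shown by $H=\Bbbk$ and $A=\Bbbk[x]$
with $\deg x=2$.

\begin{hypothesis}
\label{hyp}
$T$ is a noetherian AS Gorenstein algebra of type $(d,\bfl)$ with
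$d\geq1$, a semisimple Hopf algebra $H$ acts homogeneously on $T$, and
$R=T^H$.
\end{hypothesis}

\begin{theorem}[{cf.\ \cite[Theorem 0.6]{KWZ}}]
\label{thmB}
Assume Hypothesis \ref{hyp}. If $T$ is a domain generated in degree $1$
and $R$ has finite global dimension, then $\beta(R)\leq\dim H$.
\end{theorem}

In \cite{KWZ} the smash product $T\#H$ is also required to be prime. The
case of equality is described in Theorem \ref{thmeq}.

\begin{theorem}[{cf.\ \cite[Theorem 0.7]{KWZ}}]
\label{thmC}
Let a finite group $G$, of order invertible in $\Bbbk$, act by graded
automorphisms on $T=\Bbbk_{-1}[x_1,\dots,x_n]$. Then
$$\beta(T^G)\leq 2|G|+n-1,\qquad
\beta_i(T^G)\leq i(2|G|+n)-2\quad\text{for all } i\geq2.$$
\end{theorem}

The bounds in \cite{KWZ} are $2|G|+n$ and $i(2|G|+n+1)-2$, and the second
is proved there only for commutative $T^G$. The last three theorems
involve an auxiliary noetherian AS regular algebra $S$.

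\begin{theorem}[{\cite[Theorem 0.8]{KWZ}}]
\label{thmD}
Assume Hypothesis \ref{hyp}. Let $S\to R$ be a graded algebra map that
makes $R$ a finitely generated $S$-module on each side, and put
$\delta=\delta(T/S)$. Then
$$\beta(R)\leq\max\{\beta(S),\delta\},\qquad
\beta_2(R)\leq\max\{2\delta,\ \delta+\beta(S),\ \beta_2(S)\}.$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.9]{KWZ}}]
\label{thmE}
Assume Hypothesis \ref{hyp} with $T$ Koszul, and let $S\to R$ be a graded
algebra surjection. Let $J_\infty$ be the annihilator of the left
$T$-module $\bigoplus_j\Tor_j^S(T,\Bbbk)$, and put $e=\deg T/J_\infty$. If
$\beta_j(S)\leq j(e+2)$ for all $j$, then $t_j^S(R_S)\leq j(e+2)+e$ for
all $j$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.10]{KWZ}}]
\label{thmF}
Assume Hypothesis \ref{hyp} with $T$ AS regular and generated in degree
$1$. Let $S\to R$ be a graded algebra surjection with kernel $K$, where
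$S$ and $R$ have equally many minimal generators.
\begin{enumerate}
\item $\beta_2(R)\leq\tau+\tau^{\op}-\CMreg(T)\leq 2-2\CMreg(S)+\CMreg(T)$.
\item If $\Tor_1^S(\Bbbk,R)\otimes_R\Bbbk\cong\Tor_1^S(\Bbbk,R)$, then
the bounds in {\rm(1)} also hold for $t_1^S({}_SR)$ and for the degrees of
the minimal generators of $K$ as a left ideal.
\end{enumerate}
\end{theorem}

The simplification has three sources.
\begin{enumerate}
\item[(a)] The syzygy bounds of Theorems \ref{thmC}, \ref{thmE} and
\ref{thmF} come from one estimate on the cycles of a complex (Lemma
\ref{lemcyc}). This replaces the recursive spectral sequence estimates of
\cite[Section 5]{KWZ}. The estimate is due to Bruns, Conca and R\"omer
\cite[Proposition 3.2]{BCR} for Koszul complexes over commutative Koszul
algebras, and its relevance to invariants was noted in \cite{CS}. Our
addition is to apply it to the resolution of $\Bbbk$ over $R$ itself,
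whose degrees are bounded in the course of the same induction. No regular
algebra mapping onto $R$ is then needed.
\item[(b)] The theory of local cohomology and CM regularity used in
\cite{KWZ} is replaced by one isomorphism, \eqref{Edual}, together with a
count of degrees. This isomorphism occurs in the proof of
\cite[Lemma 2.1]{KKZ2}.
\item[(c)] For Theorem \ref{thmB}, the rank of $T$ over $R$ is bounded by
solving linear equations in $T$. In \cite{KWZ} it is computed by extending
the action to the quotient division ring and applying Hopf--Galois theory.
\end{enumerate}

Besides textbook algebra, we use one result without proof: if $A$ is
noetherian and $H$ is semisimple, then $A^H$ is noetherian and $A$ is a
finitely generated $A^H$-module on each side
\cite[Corollary 4.3.5 and Theorem 4.4.2]{Mo}. Nothing proved in \cite{KWZ}
is used.

Section \ref{sec1} records two consequences of the Reynolds operator.
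Sections \ref{sec2}, \ref{sec3} and \ref{sec4} carry out (a), (b) and (c),
respectively, and Section \ref{sec5} contains a question.

\section{Hilbert ideals and the Reynolds operator}
\label{sec1}

In this section and the next, $A$ is any connected graded algebra and
$R=A^H$. Modules are graded and bounded below, so they have minimal free
resolutions. Let $\Lambda\in H$ be the integral with
$\varepsilon(\Lambda)=1$. The \emph{Reynolds operator}
$\rho(a)=\Lambda\cdot a$ is a graded $R$-bimodule projection of $A$ onto
$R$. The first proof is Hilbert's classical argument.

\begin{proof}[Proof of Theorem \ref{thmA}]
If $n\geq\tau+\beta(A)$, then
$A_n=\sum_{j=1}^{\beta(A)}A_jA_{n-j}\subseteq A_{\geq1}\fm$. Applying
$\rho$ gives $R_n\subseteq\fm^2$, so $R$ has no minimal generator of
degree $n$. The argument for $\tau^{\op}$ is symmetric.
\end{proof}

For a graded map $S\to A$ of connected graded algebras, let $F$ be the
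minimal free resolution of the left $S$-module $\Bbbk$, and put
\begin{equation}
\label{EX}\tag{E1.0.1}
X=A\otimes_SF,\qquad Z_i=\ker(X_i\to X_{i-1}).
\end{equation}
Then $Z_0=A$, the free $A$-module $X_i$ has a basis of top degree
$\beta_i(S)$, and $\rH_i(X)=\Tor_i^S(A,\Bbbk)$. The case $i=1$ of the next
lemma is a step in the proofs of \cite[Theorem 2]{De} and
\cite[Theorem 0.10]{KWZ}.

\begin{lemma}
\label{lemdesc}
Take $S=R$ in \eqref{EX}. Then
$\beta_{i+1}(R)\leq t_0^A(Z_i)+\tau^{\op}-1$ for all $i\geq1$.
\end{lemma}

\begin{proof}
The map $\rho\otimes1$ splits the inclusion $F\subseteq X$ of complexes of
left $R$-modules. So $\ker(F_i\to F_{i-1})$ is an $R$-module summand of
$Z_i$, and $\beta_{i+1}(R)\leq t_0^R(Z_i)$. Since $A$ is generated as a
left $R$-module in degrees at most $\tau^{\op}-1$, we have
$t_0^R(Z_i)\leq t_0^A(Z_i)+\tau^{\op}-1$.
\end{proof}

\section{Bounds on cycles and syzygies}
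\label{sec2}

For a left $A$-module $M$, put $\reg M=\sup_i\{t_i^A(M)-i\}$. Let
$c=\reg\Bbbk\geq0$, so that $c=0$ exactly when $A$ is Koszul. Computing
$\Tor^A_i(\Bbbk,M)$ from the minimal resolution of $\Bbbk$ shows that
\begin{equation}
\label{Ereg1}\tag{E2.0.1}
\reg M\leq\deg M+c.
\end{equation}
For an exact sequence $0\to L\to M\to N\to0$, the long exact sequence of
$\Tor$ gives
\begin{equation}
\label{Ereg2}\tag{E2.0.2}
\reg L\leq\max\{\reg M,\ \reg N+1\}.
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition 3.2]{BCR}}]
\label{lemcyc}
Let $X$ be as in \eqref{EX}. If $e\geq0$ and $A_{>e}$ annihilates
$\rH_i(X)$, then
$$\deg\rH_i(X)\leq\reg Z_i+e,\qquad
\reg Z_{i+1}\leq\max\{\beta_{i+1}(S),\ \reg Z_i+e+c+2\}.$$
\end{lemma}

\begin{proof}
As a quotient of $Z_i$, the module $\rH_i(X)$ is generated in degrees at
most $\reg Z_i$. This gives the first inequality, and then
$\reg\rH_i(X)\leq\reg Z_i+e+c$ by \eqref{Ereg1}. Let $B_i\subseteq Z_i$ be
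the boundaries, and apply \eqref{Ereg2} in turn to
$$0\to B_i\to Z_i\to\rH_i(X)\to0
\quad\text{and}\quad
0\to Z_{i+1}\to X_{i+1}\to B_i\to0.$$
The first sequence gives $\reg B_i\leq\reg Z_i+e+c+1$. The second gives
the remaining inequality, because $\reg X_{i+1}=\beta_{i+1}(S)$.
\end{proof}

\begin{theorem}
\label{thmsyz}
Suppose that $A$ is generated in degree $1$ and that $c<\infty$. Let
$e\geq0$ be an integer, and put $D=e+c+2$.
\begin{enumerate}
\item $\beta_2(R)\leq\tau+\tau^{\op}+c$.
\item Let $S\to R$ be any graded map of connected graded algebras. If
$A_{>e}$ annihilates $\Tor_j^S(A,\Bbbk)$ and $\beta_j(S)\leq jD$ for all
$j$, then $t_j^S(R_S)\leq jD+e$ for all $j$.
\item If $A_{>e}$ annihilates $\Tor_j^R(A,\Bbbk)$ for all $j$ and
$\tau^{\op}\leq e+1$, then $\beta_j(R)\leq(j-1)D+e$ for all $j\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part we start from $\reg Z_0=0$.

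(1) We may assume that $\tau$ is finite. Take $S=R$. The ideal
$A_{>\tau-1}$ annihilates $\rH_0(X)=A/A\fm$, and $\beta(R)\leq\tau$ by
Theorem \ref{thmA}. Hence $\reg Z_1\leq\tau+c+1$ by Lemma \ref{lemcyc}.
Now apply Lemma \ref{lemdesc}.

(2) Lemma \ref{lemcyc} and induction give $\reg Z_j\leq jD$, and therefore
$\deg\Tor_j^S(A,\Bbbk)\leq jD+e$. Finally, $R_S$ is a summand of $A_S$.

(3) Take $S=R$. We show by induction on $j$ that
$$\reg Z_j\leq jD\quad\text{and}\quad\beta_{j+1}(R)\leq(j+1)D.$$
For $j=0$, Theorem \ref{thmA} gives $\beta(R)\leq\tau^{\op}\leq D$. If both
inequalities hold for $j$, then $\reg Z_{j+1}\leq(j+1)D$ by Lemma
\ref{lemcyc}. Lemma \ref{lemdesc} then gives
$\beta_{j+2}(R)\leq(j+1)D+e\leq(j+2)D$. This completes the induction and
proves the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
There is nothing to prove if $e=\infty$. Otherwise
$T_{>e}\subseteq J_\infty$, and Theorem \ref{thmsyz}(2) applies with $c=0$.
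\end{proof}

For Theorem \ref{thmC} we find a suitable $e$ using the center, as in
\cite[Proposition 3.11]{KWZ}.

\begin{proof}[Proof of Theorem \ref{thmC}]
The central subalgebra $C=\Bbbk[x_1^2,\dots,x_n^2]$ is $G$-stable, because
$(\sum a_ix_i)^2=\sum a_i^2x_i^2$ for scalars $a_i$. Let $I$ be the ideal of
$T$ generated by $(C^G)_{\geq1}$. For any family $(f_g)_{g\in G}$ in
$C_{\geq1}$ we have Benson's identity (see \cite{Fo})
$$0=\sum_{h\in G}\prod_{g\in G}\bigl(f_g-hg(f_g)\bigr)
=\sum_{U\subseteq G}(-1)^{|U|}\Bigl(\prod_{g\notin U}f_g\Bigr)
\sum_{h\in G}h\Bigl(\prod_{g\in U}g(f_g)\Bigr).$$
The first equality holds because the factor with $g=h^{-1}$ vanishes. The
terms with $U\neq\emptyset$ lie in $I$, and hence so does $\prod_gf_g$.

Put $e=2|G|+n-2$. Up to sign, a monomial of degree greater than $e$ is a
squarefree monomial times at least $|G|$ of the squares $x_i^2$. Thus
$T_{>e}\subseteq I\subseteq\fm T$, so $\tau^{\op}\leq e+1$. Theorem
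\ref{thmA} now bounds $\beta(T^G)$.

Let $R=T^G$ and $z\in(C^G)_{\geq1}$. As $z$ is central, it acts on
$T\otimes_RF$ as $1\otimes z$. Multiplication by $z$ on $F$ lifts the zero
map of $\Bbbk$, so it is null-homotopic. Hence $I$ annihilates every
$\Tor_j^R(T,\Bbbk)$. Since $T$ is Koszul, Theorem \ref{thmsyz}(3) gives
$\beta_i(R)\leq(i-1)(e+2)+e=i(2|G|+n)-2$.
\end{proof}

\section{Duality and CM regularity}
\label{sec3}

\begin{lemma}
\label{lemdual}
Let $S\to T$ be a graded map of noetherian connected graded algebras, with
$T$ finitely generated over $S$ on each side. Suppose that $T$ is AS
Gorenstein of type $(d,\bfl)$, where $d\geq0$.
\begin{enumerate}
\item For finite-dimensional left $S$-modules $N$, there are natural
isomorphisms of finite-dimensional graded vector spaces
\begin{equation}
\label{Edual}\tag{E3.1.1}
\Ext_S^{i}(N,T)\cong\Ext_T^d\bigl(\Tor^S_{i-d}(T,N),T\bigr).
\end{equation}
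\item If $S$ is AS regular, then $t_i^S({}_ST)$ and $t_i^S(T_S)$ are at most
$\delta(T/S)+i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be a finite-dimensional left $T$-module. By induction on
$\dim L$, the space $\Ext^p_T(L,T)$ is zero for $p\neq d$, and
\begin{equation}
\label{Edim}\tag{E3.1.2}
\dim\Ext^d_T(L,T)_{-\bfl-j}=\dim L_j\quad\text{for all }j.
\end{equation}
Each $\Tor_q^S(T,N)$ is finite-dimensional. So the standard spectral
sequence
$$\Ext^p_T(\Tor_q^S(T,N),T)\Longrightarrow\Ext_S^{p+q}(N,T)$$
has only the column $p=d$, which proves \eqref{Edual}.

(2) Let $S$ have type $(d',\bfl')$, and let $F$ be the minimal resolution
of ${}_S\Bbbk$. Then $\Hom_S(F,S)$ is a free resolution of the right module
$\Bbbk(\bfl')$. With $q=d'-d-i$, it follows that
$$\Tor_i^S(\Bbbk,T)(\bfl')\cong\Ext_S^{d'-i}(\Bbbk,T)
\cong\Ext_T^d\bigl(\Tor_q^S(T,\Bbbk),T\bigr).$$
By minimality of $F$, the space $\Tor_q^S(T,\Bbbk)$ vanishes in degrees
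below $q$. Thus \eqref{Edim} gives
$t_i^S({}_ST)\leq\bfl'-\bfl-q=\delta(T/S)+i$. The other side is symmetric.
\end{proof}

The presentation in the next proof follows \cite[Proposition 2.1]{Sy}.

\begin{proof}[Proof of Theorem \ref{thmD}]
The algebra $T$ is finitely generated over $R$, hence over $S$, on each
side. Since ${}_SR$ is a summand of ${}_ST$, Lemma \ref{lemdual}(2) shows that
${}_SR$ has minimal generators $v_1=1,v_2,\dots,v_m$ of degree at most
$\delta$, with defining relations of degree at most $\delta+1$. The bound
on $\beta(R)$ follows.

Form an algebra $\widetilde R$ by freely adjoining $v_2,\dots,v_m$ to $S$
and imposing the following relations, which hold in $R$:
\begin{enumerate}
\item[(i)] the module relations just mentioned;
\item[(ii)] an expression of each $v_iv_j$, and of each $v_is$ with $s$ a
minimal algebra generator of $S$, as a left $S$-linear combination of
$v_1,\dots,v_m$.
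\end{enumerate}
By (ii), $\widetilde R=\sum Sv_i$. By (i), there is then a surjection of
$S$-modules $R\to\widetilde R$ whose composite with the algebra map
$\widetilde R\to R$ is the identity. So $\widetilde R\cong R$, and
$$\beta_2(R)\leq\max\{\beta_2(S),\ \delta+1,\ 2\delta,\ \delta+\beta(S)\}.$$
As $d\geq1$, the algebra $T$ is infinite-dimensional. Hence $S\neq\Bbbk$
and $\beta(S)\geq1$, so the term $\delta+1$ can be omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
(1) The algebra $\Bbbk$ is AS Gorenstein of type $(0,0)$. So Lemma
\ref{lemdual}(2), applied to $T\to\Bbbk$, gives $c\leq-\CMreg(T)$. Applied
to $S\to T$ with $i=0$, it gives $\tau,\tau^{\op}\leq\delta(T/S)+1$.
Substitute these into Theorem \ref{thmsyz}(1).

(2) A minimal generating space $V$ of $S$ maps isomorphically onto one of
$R$. The kernel of $\Bbbk\langle V\rangle\to R$ is generated as a two-sided
ideal in degrees at most $\beta_2(R)$, and so is its image $K$ in $S$. Now
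$$\Tor_1^S(\Bbbk,R)=K/S_{\geq1}K,\qquad
\Tor_1^S(\Bbbk,R)\otimes_R\Bbbk=K/(S_{\geq1}K+KS_{\geq1}).$$
By hypothesis these finite-dimensional spaces have the same dimension, so
they coincide. Hence $\deg(K/S_{\geq1}K)\leq\beta_2(R)$, which gives both
assertions.
\end{proof}

\section{Invariant subrings of finite global dimension}
\label{sec4}

Hypothesis \ref{hyp} is in force in this section. For regular $T$, the
first lemma is known from \cite[Lemmas 1.10 and 1.11]{KKZ1}. We derive it
from \eqref{Edual}. The last step is the usual argument for the
Auslander--Buchsbaum formula (see \cite{Jo} for the noncommutative case).

\begin{lemma}
\label{lemfree}
If $R$ has finite global dimension, then $T$ is a free left $R$-module.
\end{lemma}

\begin{proof}
Write $E^i(M)=\Ext_R^i(\Bbbk,M)$. By \eqref{Edual}, $E^i(T)$ is
finite-dimensional and vanishes for $i<d$. The same is true of its summand
$E^i(R)$. Since $\Bbbk$ has finite projective dimension, there is a least
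$a$ with $E^a(R)\neq0$, and $a\geq d$.

We claim that $a=d$. Let $N=R/R_{\geq n}$ with $n\geq1$. The functor
$\Ext_R^{a-1}(-,R)$ vanishes on finite-dimensional modules, so
$E^a(R)\to\Ext_R^a(N,R)$ is injective. Hence $E^a(T)\to\Ext_R^a(N,T)$ is
nonzero. By \eqref{Edual}, the map
$$\Tor_{a-d}^R(T,N)\longrightarrow\Tor_{a-d}^R(T,\Bbbk)$$
is nonzero for every $n$. If $a>d$, its source embeds in
$\Tor^R_{a-d-1}(T,R_{\geq n})$ and so vanishes in degrees below $n$. Its
target is finite-dimensional, so the map is zero for large $n$. This
proves the claim.

Let $0\to P_p\to\cdots\to P_0\to T\to0$ be the minimal free resolution of
${}_RT$, and suppose that $p\geq1$. For $i<d$, the functor $E^i$ vanishes
on $T$ and on every $P_j$, hence on every syzygy of $T$. Therefore
$E^d(P_p)\to E^d(P_{p-1})$ is injective. This is the map
$$E^d(R)\otimes_RP_p\longrightarrow E^d(R)\otimes_RP_{p-1}.$$
Choose $\xi\neq0$ of top degree in $E^d(R)$, so that $\xi\fm=0$. As $P_p$
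maps into $\fm P_{p-1}$, the nonzero space $\xi\otimes P_p$ maps to zero.
This contradiction shows that $p=0$.
\end{proof}

The second lemma adapts Artin's argument from Galois theory. For division
rings the inequality is due to Bergen, Cohen and Fischman \cite{BCF}.

\begin{lemma}
\label{lemrank}
If $T$ is a domain and $x_1,\dots,x_r\in T$ are left linearly independent
over $R$, then $r\leq\dim H$.
\end{lemma}

\begin{proof}
Suppose that $r>\dim H$. The solutions $(y_1,\dots,y_r)$ of
$$\sum_jy_j\,(h\cdot x_j)=0\qquad\text{for all }h\in H$$
form the kernel of a map of left $T$-modules $T^r\to T^{\dim H}$. This
kernel is nonzero because $T$ is noetherian. If $\mathcal S$ is the
antipode, every solution satisfies
$$\sum_j\rho(y_j)x_j
=\sum\Lambda_{(1)}\cdot\Bigl(\sum_jy_j\,
\bigl(\mathcal S(\Lambda_{(2)})\cdot x_j\bigr)\Bigr)=0,$$
so $\rho(y_j)=0$ for all $j$. Let $y$ be a nonzero coordinate of a
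solution. Multiplying that solution on the left by $y^{i-1}$, we find that
$\rho(y^i)=0$ for all $i\geq1$.

On the other hand, ${}_RT$ is noetherian, so the powers of $y$ are left
linearly dependent over $R$. After cancelling a power of $y$, we have
$b_0+b_1y+\dots+b_ny^n=0$ with $b_i\in R$ and $b_0\neq0$. Applying $\rho$
gives $b_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $M=T/\fm T$. By Lemmas \ref{lemfree} and \ref{lemrank},
$\dim M\leq\dim H$. Since $M_{i+1}=M_iT_1$, all of $M_0,\dots,M_{\deg M}$
are nonzero. With Theorem \ref{thmA}, this gives
\begin{equation}
\label{Echain}\tag{E4.2.1}
\beta(R)\leq\tau^{\op}\leq\dim M\leq\dim H,
\end{equation}
as required.
\end{proof}

We end the section with the case of equality. Write $h_T(t)$ for the
Hilbert series of $T$ and $\Tr_T(\sigma,t)$ for the graded trace of an
automorphism $\sigma$. Let $T$ be AS regular, with
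$h_T(t)^{-1}=(1-t)^np(t)$ and $p(1)\neq0$. Then $\sigma$ is a
\emph{quasi-reflection} if $\Tr_T(\sigma,t)^{-1}=(1-t)^{n-1}q(t)$ with
$q(1)\neq0$ \cite[Definition 2.2]{KKZ1}.

\begin{theorem}[{cf.\ \cite[Theorem 3.5(2)]{KWZ}}]
\label{thmeq}
In Theorem \ref{thmB}, suppose that $T$ is AS regular, that $\Bbbk$ is
algebraically closed of characteristic zero, and that
$\beta(R)=\dim H=m\geq2$. Then $H$ is the group algebra of a cyclic group
that acts faithfully and is generated by a quasi-reflection.
\end{theorem}

\begin{proof}
By \eqref{Echain}, $h_M(t)=1+t+\dots+t^{m-1}$. Hence
$T_1=R_1\oplus\Bbbk x$, where $H$ acts on $x$ through a character $\chi$.
Let $k$ be the order of $\chi$ under convolution. Distinct characters are
linearly independent, so $k\leq m$.

As $T_1$ generates $T$, the algebra $T$ is the direct sum of its weight
spaces for the characters $\chi^i$. Fix a primitive $k$th root of unity
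$\lambda$, and let $\sigma$ be the automorphism that acts by $\lambda^i$ in
weight $\chi^i$. It has order $k$ and fixed ring $R$, so Theorem \ref{thmB}
for $\Bbbk\langle\sigma\rangle$ gives $m=\beta(R)\leq k$. Thus
$H^*=\Bbbk\langle\chi\rangle$, and dually $H=\Bbbk\langle\sigma\rangle$.

By freeness, $T\cong R\otimes M$ compatibly with degrees and weights. For
$0\leq i<m$, the weight $\chi^i$ occurs in $T$, because $x^i\neq0$. So it
occurs in $M$, and it can occur only in degrees at least $i$. By descending
induction on $i$, the line $M_i$ has weight $\chi^i$. Therefore
$$\Tr_T(\sigma,t)=h_R(t)\,\frac{1-t^m}{1-\lambda t}
=h_T(t)\,\frac{1-t}{1-\lambda t}.$$
Since $\lambda\neq1$, the automorphism $\sigma$ is a quasi-reflection.
\end{proof}

\section{A further question}
\label{sec5}

Theorem \ref{thmsyz}(3) gives a linear bound on all $\beta_j(R)$ as soon as
one power of $A_{\geq1}$ lies in $\fm A$ and annihilates every
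$\Tor_j^R(A,\Bbbk)$. In Theorem \ref{thmC} we obtained such a power from
central invariants, which need not be available in general.

\begin{question}
Assume Hypothesis \ref{hyp}, with $T$ AS regular and generated in degree
$1$. Does some $T_{>e}$ annihilate $\Tor_j^R(T,\Bbbk)$ for all $j$? If so,
can $e$ be bounded in terms of $\tau$, $\tau^{\op}$ and the type of $T$?
\end{question}

\end{document}
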